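\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sr}{\mathbb{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Potent semirings and roots of generators]{Congruence-simple potent semirings and roots of generators in commutative semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

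\begin{document}
\begin{abstract}
We strengthen two theorems of Siejwa on multiplicatively idempotent semirings. First, we classify the congruence-simple semirings in which every element satisfies $x^n=x$ for some $n\ge2$ depending on $x$. Second, we prove that if a commutative semiring is generated by finitely many elements, each of which is an $n$-th power for infinitely many $n$, then these elements generate a finite multiplicative semigroup, and every divisible element of the semiring is idempotent. Consequently, a finitely generated commutative semiring in which every element is a square, or merely a proper power, is finite.
\end{abstract}
\maketitle

\section{Introduction}

Conditions on the powers of elements severely restrict the structure of a ring. Call a ring or semiring \emph{potent} if each element $x$ satisfies $x^n=x$ for some $n\ge 2$. By Jacobson's theorem \cite{Jacobson}, a simple potent ring is a field algebraic over a finite field. Similarly, a finitely generated commutative ring in which every element has roots of all orders is Boolean \cite{KKL}. This paper studies both phenomena for semirings.

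The commutative congruence-simple semirings were described in \cite{EHJK}, and general structure theorems were obtained in \cite{Monico,EK}. Kepka, Korbel\'a\v{r} and Landsmann \cite{KKL} found eight finite congruence-simple semirings $\Sr_1,\dots,\Sr_8$ satisfying $x^2=x$ and conjectured that there are no others, finite or infinite. Siejwa proved this \cite[Theorem 3.7]{Siejwa}. For a fixed larger exponent, subdirectly irreducible semirings have been described in certain subvarieties by Ren, Zhao and Volkov \cite{RZV} and by Wang and Wang \cite{WW}. Our first result covers all potent semirings, with no bound on the exponents: the congruence-simple ones are the fields algebraic over a finite field, the flat extensions of periodic groups, and six semirings with at most three elements (see Theorem \ref{thm:simple}).

Siejwa also proved a second conjecture of \cite{KKL}: a finitely generated commutative semiring in which \emph{every} element has roots of \emph{all} orders is multiplicatively idempotent \cite[Theorem 4.18]{Siejwa}. Additive analogues are due to Kala and Korbel\'a\v{r} \cite{KK} and to Korbel\'a\v{r} \cite{Korbelar}. Our second result needs roots only for the \emph{generators}, and only of \emph{infinitely many} orders. Under this hypothesis the generators lie in finite groups and generate a finite multiplicative semigroup, and each element with roots of all orders is idempotent (see Theorem \ref{thm:roots}). It follows that every element of a finitely generated commutative semiring is a proper power if and only if the semiring is finite and potent (see Corollary \ref{cor:powers}). The proof constructs a multiplicative substitute for a discrete valuation (see Theorem \ref{thm:valuation}).

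One might hope for a purely local statement, namely that every divisible element, or at least every divisible subsemiring, of a finitely generated commutative semiring is multiplicatively idempotent. We show that both statements are false, even when only one generator violates our hypothesis.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:background} fixes terminology and states the results that we quote. Section \ref{sec:simple} contains the classification of congruence-simple potent semirings. In Section \ref{sec:roots} we reduce the problem on roots to a question about units, answer it in three cases, and deduce the main theorem. The counterexamples close that section. Our proofs use ideas from \cite{Siejwa}, indicated where they occur, but not its theorems.

\section{Background}\label{sec:background}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\subsection{Semigroups}
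An element $a$ of a semigroup $S$ is
\begin{itemize}
\item \emph{periodic} if $a^m=a^n$ for some $m\ne n$,
\item \emph{potent} if $a^n=a$ for some $n\ge2$, that is, if $a$ lies in a finite subgroup,
\item a \emph{proper power} if $a=b^n$ for some $b\in S$ and some $n\ge 2$,
\item \emph{rooted} if it is an $n$-th power in $S$ for infinitely many $n\in\N$,
\item \emph{divisible} if it is an $n$-th power in $S$ for all $n\in\N$.
\end{itemize}
For potent $a$, we denote by $a^0$ and $a^{-1}$ the identity and the inverse of $a$ in the cyclic group generated by $a$. Both are positive powers of $a$. Finitely many potent elements always satisfy a common equation $x^n=x$ with $n\geqslant 2$. Green's relation $\mathcal J$ relates elements that generate the same two-sided ideal.

\begin{theorem}[Clifford, see {\cite[Theorem 4.1.3]{Howie}}]\label{thm:clifford}
If a semigroup $S$ is a union of groups, then $\mathcal J$ is a congruence, $S/\mathcal J$ is a semilattice, and the $\mathcal J$-classes are completely simple semigroups. In particular, if $x$ is potent and $x\,\mathcal J\,y$, then $xyx^0$ lies in the maximal subgroup containing $x$.
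\end{theorem}

\begin{theorem}[Mal'cev \cite{Malcev}]\label{thm:malcev}
Any two distinct elements of a finitely generated commutative semigroup are separated by a congruence of finite index.
\end{theorem}

A semigroup satisfying $xyx=x$ is a \emph{rectangular band}. It also satisfies $x^2=x$ and $xyz=xz$, and it is the direct product of a left zero and a right zero semigroup \cite[Theorem 1.1.3]{Howie}. Every non-trivial semilattice has a congruence with two classes, namely a proper principal order ideal and its complement.

\subsection{Semirings}
A \emph{semiring} has an associative commutative addition and an associative multiplication which distributes over addition on both sides. Neutral elements are not required. The words \emph{commutative}, \emph{idempotent}, \emph{periodic}, \emph{potent}, \emph{rooted} and \emph{divisible} refer to multiplication unless stated otherwise. An additively idempotent semiring is partially ordered by $x\le y\iff x+y=y$, and both operations are monotone.

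A semiring is \emph{congruence-simple} if it has exactly two congruences. If $\varphi=\varphi\circ\varphi$ is an endomorphism of such a semiring, then $\varphi$ is constant or injective, and in the latter case it is the identity map. We use this observation repeatedly.

The \emph{flat extension} $G^\flat$ of a group $G$ is the additively idempotent semiring $G\cup\{w\}$ in which $w$ is multiplicatively absorbing and the sum of any two distinct elements is $w$. The congruence-simple semirings of \cite{KKL} are the following:
\begin{itemize}
\item $\Sr_1$ is the two-element field and $\Sr_2=(\{0,1\},\max,\min)$,
\item $\Sr_3$ is the flat extension of the trivial group,
\item $\Sr_4$ is the multiplicative semigroup $\{0,1\}$ with all sums equal to $0$,
\item $\Sr_5$ and $\Sr_6$ are the chain $a<w$ with addition $\max$ and with $xy=x$ and $xy=y$, respectively,
\item $\Sr_7$ and $\Sr_8$ arise from $\Sr_5$ and $\Sr_6$ by adjoining an identity $1$ with $a<1<w$.
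\end{itemize}

\subsection{Units of commutative rings}
We write $K^\times$ for the group of units of $K$.

\begin{theorem}[Roquette, Samuel; see \cite{Samuel}, {\cite[Chapter 2, \S7]{Lang}}]\label{thm:samuel}
If an integral domain $K$ is finitely generated as a ring, then $K^\times$ is a finitely generated group.
\end{theorem}

\begin{lemma}\label{lem:ringunits}
Let $K$ be a finitely generated commutative ring with identity and with nilradical $\mathfrak n$. Then $(K/\mathfrak n)^\times$ is finitely generated. If $(K,+)$ is finitely generated, then so is $K^\times$.
\end{lemma}
\begin{proof}
The ring $K/\mathfrak n$ embeds in a finite product of finitely generated domains, so Theorem \ref{thm:samuel} gives the first claim. The kernel of $K^\times\to(K/\mathfrak n)^\times$ has a finite filtration by the subgroups $1+\mathfrak n^i$, with factors isomorphic to the additive groups $\mathfrak n^i/\mathfrak n^{i+1}$. This gives the second claim.
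\end{proof}

\section{Classification of congruence-simple potent semirings}\label{sec:simple}

We first reduce to idempotent addition. The division into cases is the usual one from \cite{Monico,EK}.

\begin{prop}\label{prop:additive}
A congruence-simple potent semiring $R$ is additively idempotent, or isomorphic to $\Sr_4$, or a field algebraic over a finite field.
\end{prop}
\begin{proof}
If $R$ is a ring, it is commutative by Jacobson's theorem \cite{Jacobson}, which states that potent rings are commutative. Being simple, it is then a field. Its nonzero elements are roots of unity, so it is algebraic over a finite field. Assume from now on that $R$ is not a ring, and consider the congruence defined by $2x=2y$.

Suppose that this congruence is equality. Given $x$, choose $n\ge2$ with $x^n=x$ and $(2x)^n=2x$. Then $2^nx=2x$, so $2^{n-1}x=x$, and $x$ lies in a finite additive subgroup. Let $\varepsilon(x)$ be its neutral element. Since $\varepsilon(x)=kx$ for all sufficiently divisible $k$, the map $\varepsilon$ is an idempotent endomorphism. It is not constant, as $R$ is not a ring. Hence it is the identity, and $R$ is additively idempotent.

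Suppose now that $2x=w$ for a fixed $w$ and all $x$. Then $w$ is multiplicatively absorbing and $w+w=w$, so $x\mapsto x+w$ is an idempotent endomorphism. If it were the identity, $R$ would be a ring. Hence $x+w=w$ for all $x$. Given $x,y$, choose $m\ge1$ such that $z^{m+1}=z$ for $z\in\{x,y,x+y\}$. The expansion of $(x+y)^{m+2}$ contains the two distinct words $x^{m+1}y$ and $xy^{m+1}$, whose sum is $2xy=w$. Thus $(x+y)^{m+2}=w$, and $x+y=(x+y)^{2m+1}=w$.

Addition is therefore constant, and every congruence of $(R,\cdot)$ is a semiring congruence. Since $\{w\}$ is a $\mathcal J$-class, Theorem \ref{thm:clifford} shows that $\mathcal J$ is equality and $(R,\cdot)$ is a semilattice. Simplicity gives $|R|=2$, so $R\cong\Sr_4$.
\end{proof}

The argument in \cite{Siejwa} uses the endomorphisms $x\mapsto exe$, which come from a theorem of Pastijn and Zhao \cite{PZ}. For a fixed exponent, extensions of that theorem are known from the study of semiring varieties \cite{RZW,WW}. We give a direct proof which needs no bound on the exponents.

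\begin{lemma}\label{lem:order}
Let $R$ be an additively idempotent potent semiring.
\begin{enumerate}
\item Comparable elements of a multiplicative subgroup of $R$ are equal.
\item If $a,b$ are idempotents with $ab=b$ and $ba=a$, then $(by)(ay)^0=ay$ for all $y\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $g\le h$ in a subgroup, put $t=g^{-1}h$. Then $t^0\le t\le t^2\le\dots$, and this sequence returns to $t^0$. Hence $t=t^0$ and $g=h$.

(2) For every $z\in R$ we have $b+z=(b+z)^n$ for some $n\ge 2$, so $bz=b^{n-1}z\le b+z$. Put $p=ay$, $q=by$ and $z=yp^{-1}$. Multiplying the inequality by $a$ on the left and by $p$ on the right gives
$$qp^0=abzp\le abp+azp=p+p=p.$$
By symmetry $pq^0\le q$, and therefore $pq^0p^0\le qp^0\le p$. Since $a\,\mathcal J\,b$, we have $p\,\mathcal J\,q\,\mathcal J\,q^0$. By Theorem \ref{thm:clifford}, $pq^0p^0$ and $p$ lie in one subgroup. They are equal by (1), so $qp^0=p$.
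\end{proof}

\begin{prop}\label{prop:corner}
If $e$ is an idempotent of an additively idempotent potent semiring, then $x\mapsto exe$ is an endomorphism.
\end{prop}
\begin{proof}
The map is additive. Given $x,y$, put $u=ex$, $v=ye$, $b=u^0$ and $d=v^0$. Then $eb=b$ and $de=d$. The element $a=be$ is an idempotent with $ab=b$ and $ba=a$, so Lemma \ref{lem:order}(2) gives
$$(bd)(bed)^0=bed.$$
The element $c=ed$ is an idempotent with $cd=c$ and $dc=d$. The same lemma, applied in the opposite semiring, gives $(bd)^0(bed)=bd$. Hence $(bd)(bed)^0=bd$, and so $bd=bed$. Multiplying by $u$ on the left and by $v$ on the right, we obtain $uv=uev$, that is, $exye=(exe)(eye)$.
\end{proof}

\begin{theorem}\label{thm:simple}
Up to isomorphism, the congruence-simple potent semirings are precisely
\begin{enumerate}
\item the fields algebraic over a finite field,
\item the flat extensions $G^\flat$ of periodic groups $G$,
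\item the semirings $\Sr_2,\Sr_4,\Sr_5,\Sr_6,\Sr_7,\Sr_8$.
\end{enumerate}
\end{theorem}
\begin{proof}
All listed semirings are potent, and those in (1) and (3) are congruence-simple. The simplicity of $G^\flat$ is well known: a congruence identifying $g\in G$ with some $x\neq g$ identifies $g=g+g$ with $g+x=w$, and hence identifies all of $G$ with $w$.

Conversely, let $R$ be congruence-simple and potent. By Proposition \ref{prop:additive} we may assume that $R$ is additively idempotent. By Proposition \ref{prop:corner}, each idempotent $e$ either is an identity of $R$ or satisfies $eRe=\{e\}$. Let $G$ be the group of units of $R$, with $G=\varnothing$ if there is no identity, and put $K=R\setminus G$. For $k\in K$, the idempotent $k^0$ is not an identity, so $k=k^0kk^0=k^0$. Thus
$$K=\{k\in R\mid kRk=\{k\}\}.$$
This description shows that $RK\cup KR\subseteq K$, and that $K$ is a rectangular band if it is non-empty.

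Suppose that $G=\varnothing$ and fix $e\in R$. Since $xyz=xz$ holds in $R$, the map $x\mapsto xe$ is an idempotent endomorphism. If it is the identity, then $xy=xye=xe=x$ for all $x,y$. If it is constant, then $xy=xey=ey=yey=y$. In both cases every congruence of $(R,+)$ is a semiring congruence. Hence $|R|=2$, and $R$ is $\Sr_5$ or $\Sr_6$.

Suppose that $G\ne\varnothing$. By Lemma \ref{lem:order}(1), the sum of two distinct elements of $G$ lies in $K$. As $|R|\ge2$, it follows that $K\neq\varnothing$. Let $k\in K$ and $t=1+k$. If $t\in G$, then $t=1$ by Lemma \ref{lem:order}(1). If $t\in K$, then $tk=kt=k$ gives $t=tkt=k$. So $k<1$ or $k>1$. In the first case $k=kxk\le x$ for all $x\in R$, and in the second $k=kxk\ge x$ for all $x\in R$. Each element of $K$ is therefore the least or the greatest element of $R$.

If $G=\{1\}$, then $R$ is $\Sr_2$ or $\Sr_3=G^\flat$ when $|K|=1$. When $|K|=2$, the band $K$ is left or right zero, and $R$ is $\Sr_7$ or $\Sr_8$.

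Finally, let $1\ne g\in G$. Then $w=1+g\in K$ is the greatest element. If $K=\{w\}$, then $R\cong G^\flat$. Otherwise $K=\{k,w\}$ with $k$ least. Multiplication by a unit on either side is an order automorphism, so it fixes $k$ and $w$. Hence $kw=k+kg=k$, and likewise $wk=k$. Thus $k$ is multiplicatively absorbing and additively neutral, and $G\cup\{w\}$ is a subsemiring. The partition into $\{k\}$ and $G\cup\{w\}$ is then a congruence, which contradicts simplicity.
\end{proof}

\begin{corollary}
For $n\ge2$, the congruence-simple semirings satisfying $x^n=x$ are the fields $\mathbb F_q$ with $(q-1)\mid(n-1)$, the semirings $G^\flat$ with $G$ of exponent dividing $n-1$, and $\Sr_2,\Sr_4,\dots,\Sr_8$. They are all finite if and only if $n=2$.
\end{corollary}

The case $n=2$ is \cite[Theorem 3.7]{Siejwa}.

\section{Roots in finitely generated commutative semirings}\label{sec:roots}

All semirings in this section are commutative unless stated otherwise. We call a semiring \emph{unital} if it has an identity $1$ and an additively neutral, multiplicatively absorbing element $0$. In a unital semiring the empty sum is $0$, and we write $n$ for $n\cdot 1$. We put $r\le s$ if $r+t=s$ for some $t$. This preorder is compatible with both operations, and it is the usual order if addition is idempotent. It defines two congruences:
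$$r\equiv s\iff r\le s\le r,\qquad r\approx s\iff r\le ns\text{ and }s\le nr\text{ for some }n\in\N.$$
The quotient by $\approx$ is additively idempotent.

\subsection{Two lemmas on units}
The first lemma extends Dirichlet's unit theorem to semirings. The group $\Gamma$ in its proof is the Sch\"utzenberger group of $1$ in the additive monoid.

\begin{lemma}\label{lem:dirichlet}
If $S$ is a unital semiring and $(S,+)$ is finitely generated, then $S^\times$ is finitely generated.
\end{lemma}
\begin{proof}
On $\overline S=S/{\equiv}$ the preorder $\le$ is antisymmetric. Let $E$ be a generating set of the monoid $(\overline S,+)$ of least size, and let $E'$ be any generating set. Write $e\in E$ as a sum of elements $e_i'\in E'$, and each $e_i'$ as a sum of elements of $E$. By minimality, $e$ occurs in one of the latter sums. Then $e\le e_i'\le e$, so $e\in E'$. Taking $E'=uE$ for a unit $u$, we get $uE=E$. Thus $\overline S{}^{\times}$ acts on the finite set $E$, and the action is faithful because $1$ is a sum of elements of $E$. So $U=\{u\in S^\times\mid u\equiv1\}$ has finite index in $S^\times$.

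Put $V=\{v\in S\mid 1+v\le1\}$. This is an additive submonoid which contains all summands of its elements, so it is finitely generated. For $v,z\in V$ we have $z\le1$, hence $zv\le v$ and $zv\in V$. Define $v\sim v'$ on $V$ by $1+v=1+v'$. This relation respects addition. It also respects multiplication, since for $z\in V$ we may write $1=z+c$, and then $1+zv=c+z(1+v)$. If $v\in V$, then $1+v+t=1$ for some $t$; here $t\in V$ and $v+t\sim0$. Therefore $\Gamma=V/{\sim}$ is a commutative ring, possibly without identity, whose additive group is finitely generated.

Each $u\in U$ equals $1+v$ for some $v\in V$, which is unique up to $\sim$. Since $(1+v)(1+v')=1+(v+v'+vv')$, the map $u\mapsto1+[v]$ embeds $U$ in the unit group of the ring $\Z\oplus\Gamma$ obtained by adjoining an identity. That group is finitely generated by Lemma \ref{lem:ringunits}.
\end{proof}

The second lemma provides additive cancellation. The last step of its proof is the standard argument of Hewitt and Zuckerman \cite{HZ} for separative semigroups.

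\begin{lemma}\label{lem:cancel}
Let $T$ be a unital semiring in which $1=p+q$ with $p\approx q$. If $u\approx v\approx1$ and $u+n=v+n$ for some $n\in\N$, then $u=v$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:sep}
2r=r+s=2s\implies r=s.
\end{equation}
Assume the left-hand side. Then $jr=js$ for all integers $j\ge2$. Moreover, $t\le z$ implies $tr+zr=ts+zr$, as one sees by writing $z=t+c$. Choose $k\ge2$ with $p\le kq$ and $q\le kp$, and write
$$1=(p+q)^k=p^k+q^k+z,\qquad z=\sum_{0<i<k}\binom ki p^iq^{k-i}.$$
All coefficients in $z$ are at least $2$, so $zr=zs$. Also $p^k\le kp^{k-1}q\le z$, and similarly $q^k\le z$. Hence
$$r=p^kr+q^kr+zr=p^ks+q^kr+zr=p^ks+q^ks+zr=s,$$
which proves \eqref{eq:sep}.

Applying \eqref{eq:sep} to $r=u+c$ and $s=v+c$, we see that $u+2c=v+2c$ implies $u+c=v+c$. Since $n\le2^ju$ for some $j$, we have $u+2^ju=v+2^ju$, and induction gives $2u=u+v$. By symmetry $2v=u+v$, so $u=v$ by \eqref{eq:sep}.
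\end{proof}

\subsection{Critical triples}
As in \cite{Siejwa}, we pass to a minimal counterexample and distinguish its cancellable and non-cancellable elements. The property that we preserve is different, however: the semigroup of monomials should stay infinite.

\begin{definition}
A triple $(T,H,F)$ is \emph{critical} if $T$ is a unital semiring, $H$ is an infinite finitely generated subgroup of $T^\times$, $F$ is a finite subset of $T$, and
\begin{enumerate}[label=(C\arabic*)]
\item $HF\subseteq F$ and $FF\subseteq F$,
\item every element of $T$ is a sum of elements of $H\cup F$,
\item $H$ has finite image in $T/\theta$ for every congruence $\theta$ other than equality.
\end{enumerate}
\end{definition}

For a critical triple, let $I$ be the set of all sums of elements of $F$, so that $TI\subseteq I$. The group $H$ permutes $F$, so a subgroup of finite index in $H$ fixes $I$ pointwise. In particular, $I$ contains no unit.

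\begin{lemma}\label{lem:reduction}
Let $R$ be generated by a finite set $X$ containing a non-periodic element. Then there are a critical triple $(T,H,F)$ and a homomorphism $\varphi\colon R\to T$ such that $H$ is generated by a subset of $\varphi(X)$.
\end{lemma}
\begin{proof}
Adjoin a new zero to $R$ to obtain $R_0$. Then embed $R$ in the unital semiring $\N_0\times R_0$, with coordinatewise addition and $(m,r)(n,s)=(mn,ms+nr+rs)$. This semiring is additively generated by the multiplicative monoid $M$ generated by $X$.

The image of $M$ in a quotient is finite exactly when all elements of $X$ become periodic. This is witnessed by finitely many equations. Hence, by Zorn's lemma, there is a congruence maximal among those modulo which $M$ is infinite. Let $T_0$ be the quotient, and keep the names $X$ and $M$ for the images in $T_0$.

Let $Y$ consist of the multiplicatively cancellable elements of $X$, and put $Z=X\setminus Y$. For $z\in Z$, the congruence defined by $zr=zs$ is not equality, so $zM$ is finite by maximality. Thus $F=ZM$ is finite, and $MF\subseteq F$. Since $M$ is the union of $F$ and the monoid $M_Y$ generated by $Y$, the monoid $M_Y$ is infinite.

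Let $T\supseteq T_0$ be the semiring of fractions with denominators in $M_Y$, and let $H$ be the group generated by $Y$. Each $y\in Y$ maps the finite set $F$ injectively into itself, so $HF\subseteq F$. Conditions (C1) and (C2) follow. If a congruence on $T$ is not equality, then clearing denominators shows that its restriction to $T_0$ is not equality. So every $y\in Y$ has finite order in the quotient, which gives (C3).
\end{proof}

For a critical triple we want to prove the following statement:
\begin{equation}\label{eq:star}
\text{there is a homomorphism }\chi\colon T^\times\to\Z\text{ with }\chi(H)\ne\{0\}.\tag{$*$}
\end{equation}
It suffices to find a subgroup $U$ of finite index $d$ in $T^\times$ and a homomorphism from $U$ to a finitely generated abelian group under which $H\cap U$ has infinite image. Indeed, we then obtain $\chi_0\colon U\to\Z$ which does not vanish on $H\cap U$, and we put $\chi(u)=\chi_0(u^d)$.

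\subsection{The additively idempotent case}

\begin{prop}\label{prop:case1}
If $(T,H,F)$ is critical and $T$ is additively idempotent, then $T^\times=H$. In particular, \eqref{eq:star} holds.
\end{prop}
\begin{proof}
For $b\le1$, define
$$r\mathrel{\theta_b}s\iff b^nr\le s\text{ and }b^ns\le r\text{ for some }n\in\N.$$
This is an equivalence relation compatible with multiplication. It is compatible with addition because $b^nt\le t$ for all $t$. Moreover, $b\mathrel{\theta_b}1$.

Suppose that $1=b+c$ with $b\ne1$ and $c\ne1$, and take $h\in H$ of infinite order. By (C3), there is $k\in\N$ such that $h^k\mathrel{\theta_b}1$ and $h^k\mathrel{\theta_c}1$. For large $n$ we then have
$$(b^n+c^n)h^k\le1,\qquad b^n+c^n\le h^k.$$
But $1=(b+c)^{2n}\le b^n+c^n$. Hence $h^k=1$, a contradiction.

So whenever $1$ is written as a sum, one of the summands equals $1$. The same holds for every unit $u$, as we may multiply by $u^{-1}$. By (C2), $u\in H\cup F$, and $F$ contains no unit.
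\end{proof}

\subsection{The remaining cases}
The next proof uses the subsemiring of bounded elements, a device familiar from work on parasemifields \cite{JKK,KK}.

\begin{prop}\label{prop:case2}
Let $(T,H,F)$ be critical, with $T$ not additively idempotent. If $h+h'\le u$ for some $h,h'\in H$ (possibly equal) and $u\in T^\times$, then \eqref{eq:star} holds.
\end{prop}
\begin{proof}
The congruence $\approx$ is not equality. By (C2) and (C3), the additively idempotent semiring $T/{\approx}$ is finite. So $U=\{v\in T^\times\mid v\approx1\}$ has finite index in $T^\times$. Consider the subsemiring
$$A=\{a\in T\mid a\le n\text{ for some }n\in\N\}.$$
We have $A\cap T^\times=U$. Indeed, if $v\in A\cap T^\times$, then its image $\bar v$ in $T/{\approx}$ satisfies $\bar v\le1$ and has a finite order $k$, so $1=\bar v^k\le\bar v$.

Write $u=h+h'+t$, and put $p=hu^{-1}$ and $q=(h'+t)u^{-1}$. Then $1=p+q$. The units $p$ and $h'u^{-1}$ lie in $A$, hence in $U$. Since $h'u^{-1}\le q\le1$, we get $p\approx1\approx q$.

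Let $K$ be the ring of differences of $A$. Two elements $v,v'\in U$ have the same image in $K$ only if $v+a=v'+a$ for some $a\in A$. In that case $v+n=v'+n$ for some $n\in\N$, and $v=v'$ by Lemma \ref{lem:cancel}. Thus $U$ embeds in $K^\times$.

The semiring $A$ contains all summands of its elements. By (C2), it is additively generated by $H_1=H\cap U$ together with $F\cap A$. The group $H_1$ is infinite and finitely generated, so $K$ is a finitely generated ring. Let $\mathfrak n$ be its nilradical. If $H_1$ has infinite image in $(K/\mathfrak n)^\times$, then Lemma \ref{lem:ringunits} gives \eqref{eq:star}. Otherwise every element of $H_1$ satisfies an equation $(x^k-1)^m=0$ in $K$. The elements of $F$ are periodic by (C1). So $K$ is generated by finitely many elements integral over $\Z$, and $(K,+)$ is finitely generated. By Lemma \ref{lem:ringunits}, $U$ is finitely generated, and \eqref{eq:star} follows again.
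\end{proof}

\begin{prop}\label{prop:case3}
Let $(T,H,F)$ be critical. If there are no $h,h'\in H$ and $u\in T^\times$ with $h+h'\le u$, then \eqref{eq:star} holds.
\end{prop}
\begin{proof}
By (C2), the hypothesis, and the fact that $I$ contains no unit, every unit has the form $h+a$ with $h\in H$ and $a\in I$. Put
$$W=\{w\in T^\times\mid wa=a\text{ for all }a\in I\}.$$
The subgroup $H_0=H\cap W$ has finite index $d$ in $H$. Let $S$ be the quotient of $T$ by the congruence that identifies $r$ and $s$ when $ra=sa$ for all $a\in I$. The image of $H$ in $S$ is finite, so $(S,+)$ is finitely generated. The group $T^\times/W$ embeds in $S^\times$, and is therefore finitely generated by Lemma \ref{lem:dirichlet}.

Put $I_0=\{a\in I\mid1+a\in W\}$. For $a,a'\in I_0$ we have
$$(1+a)(1+a')=1+a+(1+a)a'=1+a+a'.$$
So $I_0$ is an additive submonoid of $I$, and $a\mapsto1+a$ is a homomorphism from $I_0$ to $W$. Let $C$ be the preimage of $I_0$ under the natural surjection $\N_0^F\to I$. The induced homomorphism $C\to W$ extends to the subgroup $C-C$ of $\Z^F$, which is finitely generated. Hence the subgroup $W_0$ generated by $1+I_0$ is finitely generated.

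Let $w=h+a\in W$. Then $w^d=h^d+a'$ for some $a'\in I$. Since $h^d\in H_0$, we have $w^d=h^d(1+a')$, and so $a'\in I_0$. Thus all $d$-th powers of elements of $W$ lie in the finitely generated group $H_0W_0$. Writing $W[d]=\{w\in W\mid w^d=1\}$, we conclude that $W/W[d]$ is finitely generated. Hence so is $T^\times/W[d]$. The image of $H$ in this group is infinite, because $W[d]$ is a torsion group. This proves \eqref{eq:star}.
\end{proof}

\subsection{The main theorem}
We extend addition to $\Z\cup\{\infty\}$ by making $\infty$ absorbing.

\begin{theorem}\label{thm:valuation}
Let $R$ be a commutative semiring generated by a finite set $X$ which contains a non-periodic element. Then there is a map $\nu\colon R\to\Z\cup\{\infty\}$ such that $\nu(rs)=\nu(r)+\nu(s)$ for all $r,s\in R$, and $\nu(x)\notin\{0,\infty\}$ for some $x\in X$.
\end{theorem}
\begin{proof}
Take $(T,H,F)$ and $\varphi$ from Lemma \ref{lem:reduction}. Propositions \ref{prop:case1}, \ref{prop:case2} and \ref{prop:case3} cover all cases, so there is $\chi$ as in \eqref{eq:star}. Put $\nu(r)=\chi(\varphi(r))$ if $\varphi(r)\in T^\times$, and $\nu(r)=\infty$ otherwise. A product in $T$ is a unit exactly when both factors are units, so $\nu$ is a homomorphism. Finally, $\chi$ is nonzero on one of the generators of $H$ in $\varphi(X)$.
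\end{proof}

\begin{theorem}\label{thm:roots}
Let $R$ be a commutative semiring generated by a finite set $X$, and suppose that each element of $X$ is rooted or periodic. Then
\begin{enumerate}
\item $X$ generates a finite multiplicative semigroup,
\item every rooted element of $R$ is potent,
\item every divisible element of $R$ is idempotent.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Otherwise some element of $X$ is not periodic. Take $\nu$ and $x$ from Theorem \ref{thm:valuation}. The powers of $x$ have distinct values, so $x$ is not periodic, and hence it is rooted. But $x=b^n$ implies $\nu(x)=n\nu(b)$. The nonzero integer $\nu(x)$ thus has infinitely many divisors, which is absurd.

Let $M$ be the finite semigroup from (1). It generates $(R,+)$. By Theorem \ref{thm:malcev}, any two distinct elements of $R$ are separated by a congruence $\theta$ of finite index on $(R,+)$. The relation
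$$\{(r,s)\in\theta\mid (mr,ms)\in\theta\text{ for all }m\in M\}$$
is an additive congruence of finite index contained in $\theta$. It is preserved by multiplication by elements of $M$, and so by their sums. Hence the finite semiring quotients of $R$ separate its elements.

(2) Let $a$ be rooted. Applying (1) to $X\cup\{a\}$, we get $a^{k+m}=a^k$ for some $k,m\in\N$. In a finite quotient $Q$, the image of $a$ is an $n$-th power with $n\ge|Q|$, so it lies in a subgroup. Therefore $a^{m+1}=a$ holds in every finite quotient, and thus in $R$.

(3) In a finite quotient $Q$, a divisible element is a $|Q|!$-th power, and all such powers are idempotent.
\end{proof}

If all elements of $R$ are divisible, part (3) gives \cite[Theorem 4.18]{Siejwa}.

\begin{corollary}\label{cor:powers}
Let $R$ be a commutative semiring generated by a finite set $X$, and let $n\ge2$.
\begin{enumerate}
\item If $x$ and $2x$ are rooted for each $x\in X$, then $R$ is finite.
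\item Every element of $R$ is a proper power if and only if $R$ is finite and potent.
\item Every element of $R$ is an $n$-th power if and only if $R$ is finite and satisfies an identity $x^{m+1}=x$ with $m\in\N$ coprime to $n$.
\item If all but finitely many elements of $R$ are $n$-th powers, then $R$ is finite.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Theorem \ref{thm:roots}, there is $k\ge2$ with $x^k=x$ and $(2x)^k=2x$ for all $x\in X$. Then $2^kx=2x$, so every product of generators has only finitely many additive multiples. There are finitely many such products, so $R$ is finite.

(2) If every element is a proper power, repeated extraction of roots shows that every element is rooted. Now apply (1) and Theorem \ref{thm:roots}(2). The converse is clear.

(3) If $x\mapsto x^n$ is surjective, then $R$ is finite by (2), and this map is a permutation. If its order is $k$, take $m=n^k-1$. Conversely, choose $j\in\N$ with $jn\equiv1\pmod m$. Then $x=(x^j)^n$.

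(4) By induction on $j$, all but finitely many elements are $n^j$-th powers. Suppose that $R$ has a non-periodic element. Adding it to $X$, we obtain $\nu$ and $x$ as in Theorem \ref{thm:valuation}. If $n^j\nmid\nu(x)$, then the elements $x^{kn^j+1}$, $k\in\N$, are distinct and are not $n^j$-th powers, a contradiction.

So there are $k,m\in\N$ with $x^{k+m}=x^k$ and $(2x)^{k+m}=(2x)^k$ for all $x\in X$, whence $2^{k+m}x^k=2^kx^k$. A product of at least $k|X|$ generators contains some $x^k$, and so has finitely many additive multiples. There are finitely many such products, and hence finitely many sums of them. These sums include all $n^j$-th powers once $n^j\ge k|X|$. Thus $R$ is finite.
\end{proof}

\subsection{Sharpness}

\begin{remark}
Commutativity cannot be omitted from Theorem \ref{thm:roots}. Guba \cite{Guba} constructed a non-trivial finitely generated divisible group $G$, and $G^\flat$ is then an infinite finitely generated semiring in which every element is divisible. Roots of finitely many prescribed orders do not suffice either: for each $n$, the semiring of positive dyadic rationals is generated by the single element $(1/2)^{n!}$. Finally, Corollary \ref{cor:powers}(2) allows no exceptional element, since $1$ is the only element of $(\N,\max,+)$ which is not a proper power.
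\end{remark}

In the last two examples, all generators but one are periodic. The first shows that a divisible element need not even be periodic.

\begin{example}
Every countable abelian group $A$ is the unit group of a commutative semiring with four generators. Write $A\cong\Z[t]/L$, where $L$ is an additive subgroup. Let $P$ be the semiring of all $f+g\varepsilon$ with $f\in\N_0[t]$ and $g\in\Z[t]$, where $\varepsilon^2=0$. It is generated by $1,\varepsilon,-\varepsilon,t$. Let $L_f$ be the sum of the groups $t^iL$ over the monomials $t^i$ occurring in $f$. Identify $f+g\varepsilon$ with $f+g'\varepsilon$ whenever $g-g'\in L_f$. This is a congruence, because $L_f\subseteq L_{f+f'}$ and $f'L_f\subseteq L_{ff'}$ for $f,f'\in\N_0[t]$. The units of the quotient are the classes of the elements $1+g\varepsilon$, and they form a group isomorphic to $A$. For $A=\Q$ we obtain divisible elements of infinite order.
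\end{example}

\begin{example}
A commutative semiring with two generators can contain a divisible subsemiring which is not multiplicatively idempotent. Let $P$ consist of the non-empty finite subsets of $\N_0$, with union as addition and the sumset as multiplication. It is generated by $\{0\}$ and $\{1\}$. Each $m\in\N_0$ has a unique expansion $m=\sum_{n\ge1}c_n\,n!$ with $0\le c_n\le n$. Put
$$v(m)=\sum_{n\ge1}\frac{c_n}{n},\qquad D_t=\{m\in\N_0\mid v(m)<t\}.$$
For $D\subseteq\N_0$ and $f\in P$, let $D:f=\{m\in\N_0\mid m+i\in D\text{ for all }i\in f\}$. Then $D:(f\cup g)=(D:f)\cap(D:g)$ and $D:fg=(D:f):g$. So the condition $D_1:f=D_1:g$ defines a congruence on $P$.

Put $f_n=\{0,n!\}$. If $v(m)<1$, then $c_n<n$, and so $v(m+n!)=v(m)+1/n$. Hence $D_t:f_n=D_{t-1/n}$ for $t\le1$. Therefore
$$D_1:f_{n_1}\cdots f_{n_k}=D_{1-q},\qquad q=\min(1,\,1/n_1+\dots+1/n_k).$$
Denote the class of this product by $z_q$. The classes $z_q$, for $q\in\Q\cap(0,1]$, are distinct because $v$ attains every rational value in $[0,1)$. They satisfy
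$$z_q+z_r=z_{\max(q,r)},\qquad z_qz_r=z_{\min(1,q+r)}.$$
Thus they form a subsemiring in which $z_q=(z_{q/n})^n$ for all $n\in\N$, while $z_{1/2}^2\ne z_{1/2}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{EHJK} R. El Bashir, J. Hurt, A. Jan\v{c}a\v{r}\'{\i}k and T. Kepka, \emph{Simple commutative semirings}, J. Algebra 236 (2001), 277--306.

\bibitem{EK} R. El Bashir and T. Kepka, \emph{Congruence-simple semirings}, Semigroup Forum 75 (2007), 588--608.

\bibitem{Guba} V. S. Guba, \emph{A finitely generated complete group}, Math. USSR-Izv. 29 (1987), 233--277.

\bibitem{HZ} E. Hewitt and H. S. Zuckerman, \emph{The $l_1$-algebra of a commutative semigroup}, Trans. Amer. Math. Soc. 83 (1956), 70--97.

\bibitem{Howie} J. M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{Jacobson} N. Jacobson, \emph{Structure theory for algebraic algebras of bounded degree}, Ann. of Math. 46 (1945), 695--707.

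\bibitem{JKK} J. Je\v{z}ek, V. Kala and T. Kepka, \emph{Finitely generated algebraic structures with various divisibility conditions}, Forum Math. 24 (2012), 379--397.

\bibitem{KK} V. Kala and M. Korbel\'a\v{r}, \emph{Idempotence of finitely generated commutative semifields}, Forum Math. 30 (2018), 1461--1474.

\bibitem{KKL} T. Kepka, M. Korbel\'a\v{r} and G. Landsmann, \emph{Congruence-simple multiplicatively idempotent semirings}, arXiv:2207.08160.

\bibitem{Korbelar} M. Korbel\'a\v{r}, \emph{Torsion factors of commutative monoid semirings}, arXiv:2401.11602.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{Malcev} A. I. Mal'cev, \emph{On homomorphisms onto finite groups}, Uchen. Zap. Ivanov. Gos. Ped. Inst. 18 (1958), 49--60.

\bibitem{Monico} C. Monico, \emph{On finite congruence-simple semirings}, J. Algebra 271 (2004), 846--854.

\bibitem{PZ} F. Pastijn and X. Zhao, \emph{Green's $\mathcal D$-relation for the multiplicative reduct of an idempotent semiring}, Arch. Math. (Brno) 36 (2000), 77--93.

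\bibitem{RZV} M. Ren, X. Zhao and M. V. Volkov, \emph{The Burnside ai-semiring variety defined by $x^n\approx x$}, arXiv:2207.05490.

\bibitem{RZW} M. Ren, X. Zhao and A. Wang, \emph{On the varieties of ai-semirings satisfying $x^3\approx x$}, Algebra Universalis 77 (2017), 395--408.

\bibitem{Samuel} P. Samuel, \emph{\`A propos du th\'eor\`eme des unit\'es}, Bull. Sci. Math. 90 (1966), 89--96.

\bibitem{Siejwa} D. Siejwa, \emph{Congruence-simple multiplicatively idempotent semirings and multiplicative divisibility}, arXiv:2608.29961.

\bibitem{WW} A. Wang and L. Wang, \emph{Mal'cev products of rings satisfying $x^n\approx x$ and idempotent semirings}, arXiv:2610.12188.

\end{thebibliography}
\end{document}
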